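\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Vector fields on surfaces with $K^2\leq 2$.]{A short proof of Tziolas's theorem on vector fields on surfaces with $K^2\leq 2$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This paper gives a short proof of Tziolas's theorem on smooth canonically polarized surfaces with $K^2\leq 2$ and non smooth automorphism scheme. When $K^2=1$ the proof removes the exceptions in characteristics $3$, $5$ and $7$. The last clause of the theorem, that the surface is a quotient of a ruled surface by a rational vector field, is proved for odd $p$. For $p=2$ it is shown to be false as stated, and a corrected form is proved.
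\end{abstract}

\maketitle

\section{Introduction}

The moduli stack of canonically polarized surfaces is Deligne--Mumford in characteristic zero. In characteristic $p>0$ this fails, because a surface $X$ with $K_X$ ample can carry a nonzero vector field, and then the finite group scheme $\Aut(X)$ is not smooth. One would like to know which surfaces are responsible.

Tziolas~\cite{Tz17} showed that for $K_X^2\leq 2$ they are very special. Following Rudakov and Shafarevich~\cite{RS76}, he divides $X$ by a vector field and takes the quotient $Y$ through the Enriques classification. The argument is long. It uses the degenerate fibers of elliptic fibrations, genus change under inseparable extensions and configurations of curves on K3 surfaces, and several cases with $K_X^2=2$ are left to the reader. His later work~\cite{Tz20} allows any $K_X^2$ but needs large $p$, for instance $p>4511$ when $K_X^2=1$. We know of no other proof of the theorem of~\cite{Tz17}. All comparisons below are with the arXiv version of that paper.

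We prove the theorem in the following form.

\begin{theorem}\label{main}
Let $X$ be a smooth projective surface over an algebraically closed field of characteristic $p>0$, with $K_X$ ample and $\Aut(X)$ not smooth. Assume that $K_X^2=1$, or that $K_X^2=2$ and $p\neq 3,5$. Then:
\begin{enumerate}
\item $X$ is uniruled.
\item If $K_X^2=1$ or $\chi(\cO_X)\geq 2$, then $X$ is unirational and $\pi_1^{et}(X)=\{1\}$.
\item If $K_X^2=1$, then $p_g(X)\leq 1$.
\item $X$ is the quotient of a normal ruled surface by a rational vector field, unless $p=2$, $\chi(\cO_X)=1$ and the quotient of $X$ by a global vector field is a K3 surface with rational double points. In that case $X$ is obtained from a rational surface by two successive quotients by rational vector fields.
\end{enumerate}
\end{theorem}

\begin{corollary}
In any characteristic $p>0$, a smooth canonically polarized surface with $K^2=1$ has smooth automorphism scheme if it is not unirational, or is not simply connected, or has $p_g=2$.
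\end{corollary}

Parts (1)--(3) contain both numbered assertions of the main theorem of~\cite{Tz17}. For $K_X^2=1$ they are stronger, since neither $p=3,5,7$ nor the supersingular Godeaux surfaces need to be set aside. The closing sentence of that theorem is part (4) without the exception. We do not prove that sentence for $p=2$, because there it is false.

\begin{theorem}\label{counter}
In characteristic $2$ there are surfaces as in Theorem~\ref{main}, with $K_X^2=1$ and with $K_X^2=2$, which are not birational to the quotient of a ruled surface by a rational vector field.
\end{theorem}

The step of~\cite{Tz17} which fails is the one where this property of $X$ is inferred from the unirationality of the K3 surface $Y$.

In odd characteristic our proof has no division into cases by Kodaira dimension. If $Y$ is not ruled, then its minimal resolution $Y'$ satisfies $K_{Y'}^2\geq -K_X^2$. The main point is that this inequality can be tested on any partial resolution with relatively nef canonical class, so the singularities of an $\alpha_p$-quotient never have to be resolved. For $p=3$ the test surface is a cubic divisor in a $\PP^1$-bundle. For $\alpha_p$ with $p\geq5$ it comes from one weighted blow up at each zero of the vector field. For $\mu_p$ with $p\geq 5$ the inequality contradicts Noether's formula directly. For $p=2$ a parity argument shows that $Y$ is ruled or K3, and in the second case its tangent sheaf splits.

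No result of~\cite{Tz17} is assumed, but we take several ideas from it besides the quotient itself. They are the count of $(-1)$-curves in Lemma~\ref{lower}, the comparison of Euler numbers, the filtration of $\cO_X$ by the kernels of $D^j$, the divisibility by $2$ in Lemma~\ref{parity}, and the use of Noether's inequality on \'etale covers (see also~\cite{Li09}). Other sources are named where they are used.

Section~\ref{prelim} lists the standard facts that we need, and Section~\ref{genus} proves part (3). Section~\ref{quot} contains the two inequalities just described. Section~\ref{strategy} reduces the rest of Theorem~\ref{main} to a statement about $Y$, which is proved in Section~\ref{odd} for $p\geq3$ and in Section~\ref{two} for $p=2$. Section~\ref{examples} proves Theorem~\ref{counter} and is not needed for Theorem~\ref{main}.

\section{Preliminaries.}\label{prelim}

The ground field $k$ is algebraically closed of characteristic $p>0$. Surfaces are integral and projective. \emph{Ruled} means birational to $B\times\PP^1$ for a curve $B$. On normal surfaces we use Mumford's pullback and intersection numbers, and $\equiv$ denotes numerical equivalence. The $\ell$-adic Euler number is denoted by $e$. It equals $c_2$ on a smooth surface and is unchanged by finite purely inseparable morphisms.

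The Lie algebra of $\Aut(X)$ is $H^0(T_X)$, so it contains some $D_0\neq0$ if $\Aut(X)$ is not smooth. The fields $D_0,D_0^p,D_0^{p^2},\dots$ commute, so the $p$-th power map is $p$-linear on their span. Hence this span contains a field $D\neq 0$ with $D^p=0$ or $D^p=D$.

We use the following known results.

\begin{enumerate}
\item[(A)] \cite{RS76} Let $W$ be a normal surface and $\delta\neq0$ a rational vector field which is $p$-closed, that is, $\delta^p\in k(W)\delta$. The functions killed by $\delta$ define a normal surface $V=W/\delta$ and a finite purely inseparable map $\pi\colon W\to V$ of degree $p$. Every such map of normal surfaces arises in this way, and
\[
K_W\sim\pi^*K_V+(p-1)\dv(\delta).
\]
At a smooth point where $\delta$ is regular and nonzero, there are formal coordinates $x,y$ with $\hat\cO_V=k[[x^p,y]]$.
\item[(B)] \cite{BM77,Ba01} A smooth surface which is not ruled is an iterated blow up of a smooth surface with nef canonical class. A smooth surface with $K\equiv0$ is K3 (with $\chi=2$), Enriques (with $\chi=1$), or abelian or (quasi-)hyperelliptic (with $\chi=0$). Those with $\chi=0$ contain no $(-2)$-curves.
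\item[(C)] A minimal surface of general type satisfies $K^2\geq 2p_g-4$ \cite[Theorem 2.1]{Li08}. If $K^2=1$, then $\chi(\cO)\geq1$ \cite[Corollary II.1.8]{Ek88}.
\item[(D)] \cite[Corollaire 2.8]{DI87} If a smooth surface lifts to $W_2(k)$, then $H^0(\Omega^1\otimes M^{-1})=0$ for every ample line bundle $M$.
\item[(E)] \cite[Chapter 2, Proposition 3.1]{Hu16} On a K3 surface, $H^1(M^{-1})=0$ for every nef and big line bundle $M$.
\end{enumerate}

\section{The geometric genus when $K_X^2=1$.}\label{genus}

The next proposition is part (3) of Theorem~\ref{main}. The hypersurface model in its proof is classical; see~\cite{Ho76}, and~\cite{Li13} for Horikawa surfaces in positive characteristic. We derive it directly.

\begin{proposition}\label{pg}
Let $X$ be a smooth surface with $K_X$ ample, $K_X^2=1$ and $p_g(X)\geq2$. Then $H^0(T_X)=0$.
\end{proposition}

\begin{proof}
Take independent sections $x_0,x_1\in H^0(K_X)$. Every curve $C$ of their pencil has $K_X\cdot C=1$, so it is integral, of arithmetic genus $2$. Since $C^2=1$, the pencil has a single base point $P$, which is smooth on every $C$. Also $K_X|_C\sim P$ and $K_C\sim2P$. By Riemann--Roch, $h^0(C,jP)$ equals $1,1,2$ for $j=0,1,2$ and $j-1$ for $j\geq3$. So on every $C$ the semigroup of pole orders at $P$ is $\Sigma=\langle2,5\rangle$.

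Blow up $P$ to get a fibration $f\colon\tilde X\to\PP^1$ with a section $E$, $E^2=-1$. By Grauert's theorem the sheaves $V_j=f_*\cO(jE)$ are locally free and commute with base change. The restriction map $V_j\to f_*\cO_E(jE)=\cO(-j)$ has kernel $V_{j-1}$. Looking at the fibers, we see that it is surjective for $j\in\Sigma$ and zero otherwise. Hence $H^1(V_m(m-1))=0$ for $m\geq0$, and so
\[
H^0(X,mK_X)=H^0(\PP^1,V_m(m))\longrightarrow H^0(C,mP)
\]
is surjective.

It follows that the canonical ring $R$ satisfies $R/(x_0)=\bigoplus_mH^0(C,mP)$, where $C=\{x_0=0\}$. Thus $x_0,x_1$ is a regular sequence and $R/(x_0,x_1)=k[\Sigma]=k[y,z]/(z^2-y^5)$. Therefore $R=k[x_0,x_1,y,z]/(\Phi)$ for one weighted form $\Phi$ of degree $10$. Lifting the coefficients of $\Phi$ gives a flat lifting of $X=\operatorname{Proj}R$ to $W_2(k)$. As $T_X=\Omega^1_X\otimes\omega_X^{-1}$, the result follows from (D).
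\end{proof}

\section{Two inequalities for the quotient.}\label{quot}

From here to the end of Section~\ref{two}, $X$ is as in Theorem~\ref{main} and $d=K_X^2$. Fix a global vector field $D\neq0$ with $D^p=0$ or $D^p=D$, and put $\Delta=\dv(D)\geq0$. Let $\pi\colon X\to Y=X/D$ be the quotient and $g\colon Y'\to Y$ its minimal resolution.

The absolute Frobenius of $X$ factors as $\nu\circ\pi$, where $\nu\colon Y\to X$ is finite of degree $p$. The map $\nu$ is flat because $Y$ is Cohen--Macaulay. The divisor $H=\nu^*K_X$ is ample and Cartier, and $\pi^*H\sim pK_X$. By (A),
\begin{equation}\label{degree}
H\cdot K_Y=d-(p-1)K_X\cdot\Delta.
\end{equation}

\begin{lemma}\label{lower}
Suppose that $Y$ is not ruled. Then $H\cdot K_Y\geq0$ and $K_{Y'}^2\geq-d$. If $H\cdot K_Y=0$, then $K_{Y'}\equiv0$.
\end{lemma}

\begin{proof}
By (B), $K_{Y'}=N+B_1+\dots+B_m$, where $N$ is the pullback of a nef canonical class and the $B_i$ are the total transforms of the exceptional curves of $m$ blow ups. Each $B_i$ contains a $(-1)$-curve, and $g$ contracts no such curve. So $g^*H\cdot B_i\geq1$, which gives $m\leq H\cdot K_Y\leq d$. Hence $K_{Y'}^2=N^2-m\geq-d$. If $H\cdot K_Y=0$, then $m=0$ and $g^*H\cdot N=0$, so $N\equiv0$ by the Hodge index theorem.
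\end{proof}

\begin{lemma}\label{test}
Let $h\colon Y_1\to Y$ be a birational morphism from a normal surface. Let $L=K_{Y_1}+A$, where $A$ is an effective $h$-exceptional $\mathbb{Q}$-divisor. If $L$ is $h$-nef, then
\[
K_{Y'}^2\leq L^2\leq K_Y^2.
\]
\end{lemma}

\begin{proof}
The second inequality holds because $L-h^*K_Y$ is exceptional. For the first, take a smooth surface $W$ with birational morphisms $a\colon W\to Y_1$ and $b\colon W\to Y'$ over $Y$, and put $G=a^*L-b^*K_{Y'}$. This divisor is exceptional over $Y$, so $G^2\leq0$. Also $a_*G=A+a_*(K_W-b^*K_{Y'})$ is effective and $h$-exceptional. Therefore $L^2-K_{Y'}^2=2L\cdot a_*G-G^2\geq0$.
\end{proof}

\section{Reduction of Theorem~\ref{main} to the study of the quotient.}\label{strategy}

The next two sections establish the following statement.

\begin{theorem}\label{quotient}
Either $Y$ is ruled, or $p=2$, $\chi(\cO_X)=1$ and $Y$ is a K3 surface with rational double points which has a ruled quotient by a $2$-closed rational vector field.
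\end{theorem}

\begin{proof}[Proof of Theorem~\ref{main}, assuming Theorem~\ref{quotient}]
Part (3) is Proposition~\ref{pg}. Let $S=Y$ in the first case of Theorem~\ref{quotient}. In the second case let $S$ be the ruled quotient of $Y$. It is then rational, since a K3 surface dominates no curve of positive genus. In the two cases we have, respectively,
\[
k(X)\subset k(S)^{1/p}\qquad\text{and}\qquad k(X)\subset k(Y)^{1/2}\subset k(S)^{1/4},
\]
and each step is purely inseparable of degree $p$. Normalizing $X$ in these fields and using (A), we get (1) and (4).

For (2), let $S$ be ruled over the smooth curve $B$. The extension $k(X)/k(S)$ is purely inseparable, so $k(B)$ is separably closed in $k(X)$. Suppose that $B$ has positive genus. Then $X\dashrightarrow B$ is a morphism, and the \'etale covers of $B$ give connected \'etale covers $X_n\to X$ of arbitrarily large degree $n$. By (C),
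\[
nd\geq 2p_g(X_n)-4\geq2n\chi(\cO_X)-6,
\]
so $d\geq2\chi(\cO_X)$. This is false if $\chi(\cO_X)\geq2$, and by (C) it is false if $d=1$. Under the hypothesis of (2), $S$ is therefore rational, and there is a dominant purely inseparable morphism $R\to X$ from a smooth rational surface. A connected \'etale cover of $X$ stays connected on $R$, and $R$ is simply connected. Hence $\pi_1^{et}(X)=\{1\}$.
\end{proof}

\section{The quotient in characteristic $p\geq3$.}\label{odd}

In this section $p$ is odd, and we assume for a contradiction that $Y$ is not ruled. By hypothesis, either $(d,p)=(1,3)$ or $p>3d$. In particular $p-1>d$, so \eqref{degree} and Lemma~\ref{lower} force $\Delta=0$. Thus
\[
K_X\sim\pi^*K_Y,\qquad H\equiv pK_Y,\qquad K_Y^2=d/p.
\]
The field $D$ has finitely many zeros $P_1,\dots,P_r$, and $Y$ is smooth away from their images. Let $\ell_i$ be the length of the zero scheme of $D$ at $P_i$. Then $c_2(X)=\sum\ell_i\geq0$, and Noether's formula gives
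\begin{equation}\label{c2}
\chi(\cO_X)\geq1,\qquad \sum\ell_i=c_2(X)\geq12-d.
\end{equation}

\begin{lemma}\label{chi}
$\chi(\cO_Y)\leq d+1$.
\end{lemma}

\begin{proof}
By duality it suffices to show that $h^0(K_Y)\leq d$. Pullback embeds $H^0(K_Y)$ in $H^0(K_X)$, so for $d=1$ this follows from Proposition~\ref{pg}.

Let $d=2$. Three independent sections of $K_Y$ would give a net in $|K_X|$, with moving part $M$, whose map $X\dashrightarrow\PP^2$ factors through $\pi$. If this map is dominant, then $p\leq M^2\leq K_X\cdot M\leq2$, which is false. Otherwise $M\equiv aC$, where $a\geq2$ and $C\neq0$ is a nef effective divisor. Then $K_X\cdot C=1$, so $C^2$ is odd and hence positive. This contradicts the Hodge index inequality $2C^2\leq(K_X\cdot C)^2$.
\end{proof}

\begin{lemma}\label{weights}
At some of the zeros $P_i$, choose local parameters and give them positive integer weights $a_i,b_i$. Suppose that $D$ raises the weighted order of functions at $P_i$ by at least $w_i\in\mathbb{Z}$, and that $t_i=(p-1)w_i-a_i-b_i+1\geq0$. Then
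\[
\sum\frac{t_i^2}{a_ib_i}\leq(p+1)d.
\]
\end{lemma}

\begin{proof}
Dividing $a_i,b_i,w_i$ by $\gcd(a_i,b_i)$, and rounding the last quotient up, does not decrease $t_i^2/(a_ib_i)$. So we may take the weights coprime. The weighted blow up $f\colon X_1\to X$ of these points has exceptional curves $E_i$ with
\[
E_i^2=-\frac1{a_ib_i},\qquad K_{X_1}=f^*K_X+\sum(a_i+b_i-1)E_i.
\]
The weighted order is $\ord_{E_i}$, so on $X_1$ we have $\dv(D)=\sum w_iE_i+A_1$ with $A_1$ effective and exceptional. Let $\pi_1\colon X_1\to Y_1=X_1/D$ be the quotient. Then $f$ induces a birational morphism $h\colon Y_1\to Y$. Define $A$ by $\pi_1^*A=(p-1)A_1$ and put $L=K_{Y_1}+A$. By (A),
\[
\pi_1^*L\equiv f^*K_X-\sum t_iE_i.
\]
Thus $L$ is $h$-nef and $pL^2=d-\sum t_i^2/(a_ib_i)$. Lemmas~\ref{lower} and~\ref{test} give $L^2\geq-d$, which is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient} for $p\geq3$]
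We reach a contradiction in each of three cases.

\medskip
\textbf{Case 1: $p=3$ and $d=1$.} We embed the triple cover $\nu$ in a $\PP^1$-bundle, as in~\cite{Mi85,CE96}. Let $\mathcal A=\nu_*\cO_Y$ and let $V=(\mathcal A/\cO_X)^\vee\subset\mathcal A^\vee$, a vector bundle of rank $2$. Let $U=X\setminus\{P_1,\dots,P_r\}$. By (A), over $U$ the algebra $\mathcal A$ has local bases $1,u,u^2$ with $u^3\in\cO_X$. The functional $\lambda$ which takes the coefficient of $u^2$ generates $\mathcal A^\vee$ over $\mathcal A$, and $\lambda,u\lambda$ is a basis of $V$. So over $U$ the surjection $V\otimes\mathcal A\to\mathcal A^\vee$ defines a closed embedding of $Y$ in the bundle $\rho\colon\PP(V)\to X$ of rank one quotients, given locally by $[1:u]$.

Let $\hat Y\subset\PP(V)$ be the closure of the image. It is an integral divisor of relative degree $3$, so $K_{\PP(V)}+\hat Y$ has relative degree $1$. After twisting $V$ by a line bundle, we may assume that $K_{\PP(V)}+\hat Y$ is the tautological class $\xi$. Writing $v_j=c_j(V)$, we then have
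\[
\hat Y=3\xi-\rho^*(K_X+v_1),\qquad\rho_*(\xi^2)=v_1,\qquad\xi^3=v_1^2-v_2.
\]
The normalization $Y_1$ of $\hat Y$ maps birationally to $Y$, and isomorphically over $U$. By adjunction, the pullback $L$ of $\xi$ to $Y_1$ is $K_{Y_1}$ plus the conductor, which is effective and exceptional over $Y$. Also $L$ is relatively ample. Lemmas~\ref{lower} and~\ref{test} give
\[
-1\leq L^2\leq 1/3.
\]
Pushing $L$ down to $X$ gives $2v_1-K_X\equiv\nu_*K_Y\equiv\frac13\nu_*H\equiv K_X$, so $v_1\equiv K_X$. Hence
\[
L^2=\xi^2\cdot\hat Y=3(v_1^2-v_2)-v_1\cdot(K_X+v_1)=1-3v_2.
\]
No integer of this form lies in $[-1,1/3]$.

\medskip
\textbf{Case 2: $p>3d$ and $D^p=D$.} Here $D$ is diagonalizable, so at each zero there are parameters with $Dx=\alpha x$ and $Dy=\beta y$, where $\alpha,\beta\in\mathbb F_p$. Since the zero is isolated, $\alpha\beta\neq0$. So every $\ell_i$ is $1$, $r=c_2(X)$, and each $\pi(P_i)$ is formally a toric singularity given by a cone of index $p$. It is rational, and it is resolved by a Hirzebruch--Jung chain of determinant $p$ \cite[\S2.6]{Fu93}. A chain which contains only $(-2)$-curves has exactly $p-1$ of them. Let $s$ be the number of the other chains.

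Write $K_{Y'}=g^*K_Y-\sum F_i$, with $F_i$ supported on the $i$-th chain. If that chain contains a curve $E$ with $E^2=-b\leq-3$, then the Cauchy--Schwarz inequality gives
\[
-F_i^2\geq\frac{(F_i\cdot E)^2}{b}=\frac{(b-2)^2}{b}\geq\frac13.
\]
So $-d\leq K_{Y'}^2\leq d/p-s/3$. As $p>3d$, this gives $s\leq3d$. There are thus at least $r+(p-2)(r-3d)$ exceptional curves, and each adds $1$ to $e(Y)=e(X)=r$. By Noether's formula and \eqref{c2},
\[
12\chi(\cO_Y)=K_{Y'}^2+e(Y')\geq-d+2(12-d)+(p-2)(12-4d).
\]
The right side is at least $45$ for $d=1$, $p\geq5$, and at least $38$ for $d=2$, $p\geq7$. Both bounds contradict Lemma~\ref{chi}.

\medskip
\textbf{Case 3: $p>3d$ and $D^p=0$.} We first show that there are few zeros. Filter $\pi_*\cO_X$ by the $\cO_Y$-modules $\ker D^j$. For $0\leq j\leq p-1$, the map $D^j$ identifies $\ker D^{j+1}/\ker D^j$ with an ideal $I_j\subset\cO_Y$ containing $D^{p-1}(\cO_X)$. At a point where $D\neq0$, take a parameter $x$ with $Dx$ a unit. Then $D^{p-1}(x^{p-1})$ is congruent to $(p-1)!\,(Dx)^{p-1}$ modulo $x$, so every $I_j$ is the unit ideal there. At each $\pi(P_i)$, the ideals $I_1,\dots,I_{p-1}$ are proper. Hence
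\[
1\leq\chi(\cO_X)=\sum_j\chi(I_j)\leq p\chi(\cO_Y)-(p-1)r.
\]
By Lemma~\ref{chi}, $r\leq d+1+d/(p-1)$, and so
\begin{equation}\label{few}
r\leq d+1.
\end{equation}

Now fix a zero, with maximal ideal $\fm$ and length $\ell$. If $D\fm\subset\fm^2$, then Lemma~\ref{weights} with $a=b=w=1$ gives $(p-2)^2\leq(p+1)d$, which is false for primes $p>3d$. So $D$ acts on $\fm/\fm^2$ as a nonzero nilpotent map, and there are parameters $x$ and $y=Dx$ with $Dy\in\fm^2$. As in the classical study of nilpotent singularities~\cite{Ta74}, write formally
\[
D=y\,\partial_x+\bigl(\phi(x)+y\psi(x)+y^2\theta(x,y)\bigr)\partial_y .
\]
Then $\ell=\ord\phi\geq2$. Put $n=\ord\psi\geq1$.

We claim that $2n\geq\ell-1$. If not, give $x,y$ the weights $1,n+1$. The part of $D$ of lowest weighted degree is then $D_0=y\partial_x+\gamma x^ny\partial_y$ with $\gamma\neq0$, and $D^p=0$ implies $D_0^p=0$. But $D_0^p(y)$ is congruent to $\gamma^px^{pn}y$ modulo $y^2$. This proves the claim.

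Give $x,y$ the weights $2,\ell+1$. By the claim, $D$ raises the weighted order by at least $\ell-1$. So Lemma~\ref{weights} applies at every zero, with $a_ib_i=2\ell_i+2$ and $t_i=(p-2)\ell_i-p-1\geq0$. Using the inequality $t^2/q\geq t-q/4$ for $q>0$, together with \eqref{c2} and \eqref{few}, we get
\begin{align*}
(p+1)d&\geq\sum_{i=1}^r\Bigl(t_i-\frac{\ell_i+1}{2}\Bigr)
=\Bigl(p-\frac52\Bigr)\sum_{i=1}^r\ell_i-\Bigl(p+\frac32\Bigr)r\\
&\geq\Bigl(p-\frac52\Bigr)(12-d)-\Bigl(p+\frac32\Bigr)(d+1).
\end{align*}
For $d=1$ this says $16p\leq63$, and for $d=2$ it says $10p\leq63$. Both contradict $p>3d$.
\end{proof}

\section{The quotient in characteristic $2$.}\label{two}

Here the additive and the multiplicative case are treated together.

\begin{lemma}\label{parity}
Let $p=2$, and let $\delta\neq0$ be a $2$-closed rational vector field on a smooth surface $W$. Let $\nu\colon V=W/\delta\to W$ be the map through which Frobenius factors, and write $\nu_*\cO_V/\cO_W=\cO_W(-M)$. Then
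\[
K_V\sim\nu^*(K_W+M),\qquad K_W-\dv(\delta)\sim2(K_W+M).
\]
\end{lemma}

\begin{proof}
The flat double cover $V$ is locally a hypersurface $u^2=f$ over $W$, and the first formula is adjunction for a double cover. Pulling it back along $W\to V$ and applying (A) gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{quotient} for $p=2$]
Suppose that $Y$ is not ruled, and apply Lemma~\ref{parity} to $X$ and $D$. Then $K_X-\Delta$ is divisible by $2$. Since $4\nmid d$, we have $\Delta\neq0$. So $H\cdot K_Y=K_X\cdot(K_X-\Delta)$ is even and less than $d\leq2$. By Lemma~\ref{lower} it is zero, and $K_{Y'}\equiv0$. Hence $g$ contracts only $(-2)$-curves, $Y$ has rational double points, $K_Y\equiv0$ and $M\equiv-K_X$. By Riemann--Roch,
\[
\chi(\cO_{Y'})=\chi(\cO_Y)=\chi(\cO_X)+\chi(\cO_X(-M))=2\chi(\cO_X).
\]
If this number were $0$, then $Y'=Y$ by (B). We would get $c_2(X)=c_2(Y)=0$, whereas Noether's formula gives $c_2(X)=-d$. So by (B), $Y'$ is a K3 surface and $\chi(\cO_X)=1$.

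It remains to find a ruled quotient of $Y$. We divide by an ample subsheaf of the tangent sheaf, in the manner of~\cite{Ek88,SB96}. Locally $\cO_Y=\cO_X[u]/(u^2-f)$ with $df\neq0$. A derivation of this ring consists of a section of $\nu^*T_X$ which kills $f$, together with an arbitrary value on $u$. The kernel of $df$ in $T_X$ is reflexive of rank one, hence invertible, and $\nu$ is flat. So there is an exact sequence
\[
0\to\nu^*\cO_X(M)\to T_Y\to Q\to0
\]
with $Q$ invertible, whose first term is generated locally by $\partial_u$. Here $\nu^*M\equiv-H$, and taking determinants gives $Q\equiv H$.

The extension class lies in $H^1$ of an anti-ample line bundle on $Y$. This group vanishes by (E), because $Y$ has rational singularities. So $Q$ is a direct summand of $T_Y$. Squaring vector fields defines an $\cO_Y$-linear map $Q^{\otimes2}\to T_Y/Q$ from an ample line bundle to an anti-ample one, and this map must be zero. A nonzero rational section of $Q$ is therefore $2$-closed. Let $q\colon Y\to S$ be the quotient by it. By (A), $q^*K_S\equiv-H$. On a resolution of $S$, the canonical class then has negative intersection with the nef pullback of $-K_S$. By (B), $S$ is ruled.
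\end{proof}

This completes the proof of Theorem~\ref{main}.

\section{Examples.}\label{examples}

In this section $p=2$. We prove Theorem~\ref{counter} by showing that the exception in Theorem~\ref{main}(4) is incompatible with the other alternative, and that it occurs.

\begin{proposition}\label{notquot}
Let $X$ be a smooth surface of general type with a $2$-closed global vector field $D\neq0$ such that $Y=X/D$ is a K3 surface with rational double points. Then $X$ is not birational to the quotient of a ruled surface by a rational vector field.
\end{proposition}

\begin{proof}
By (A), $K_X\sim\dv(D)\geq0$. Contracting a nonzero global $2$-form with $D$ gives a global $1$-form $\omega\neq0$ with $\omega(D)=0$.

Suppose that $k(X)$ is the field of constants of a derivation of $k(R)$, with $R$ ruled. Then $k(R)^2\subset k(X)\subset k(R)$, and both inclusions are strict because $X$ is not ruled. So $k(R)=k(X)(\sqrt a)$ for some nonsquare $a\in k(X)$. Since $k(R)^4\subset k(Y)$, and a K3 surface dominates no curve of positive genus, $R$ is rational. Thus $\omega$ pulls back to zero on a smooth model of $R$ which maps to $X$. This means that $\omega$ is a multiple of $da$, so $Da=0$. Therefore $k(Y)=k(X)^2(a)=k(R)^2$, and $Y$ is rational. This is a contradiction.
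\end{proof}

The construction below follows the pattern of Shepherd-Barron's double covers of nodal K3 surfaces \cite[Theorem 5.2]{SB96}, as described in the last section of~\cite{Tz17}. Quartics with $14$ nodes of this kind appear in~\cite{Ca21}. We do not claim the surfaces as new. We give equations so that the proof is self-contained.

\begin{example}
For $d=1,2$, let $Y$ be the following surface:
\begin{align*}
d=1:&\quad z^2+(sw^2+t^3)z+w^6+s^5t=0&&\text{in }\PP(1,1,1,3),\ \deg z=3,\\
d=2:&\quad w^4+w^2z^2+x^3y+y^3z+z^3x=0&&\text{in }\PP^3.
\end{align*}
For $d=1$ the singular points are given by
\[
s=1,\qquad w^2=t^3,\qquad z=t^{-2},\qquad t^{13}+t^5+1=0.
\]
There are $13$ of them. In the increments $T,Z,W$ of $t,z,w$, the tangent cone is $Z^2+t^2TZ+tzT^2+t^{-2}(t+1)^8W^2$. This is a smooth conic because $t\neq0,1$. For $d=2$ the singular points are given by
\[
z=1,\qquad x=y^3,\qquad y^7=1,\qquad w^4+w^2=y^3.
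\]
There are $14$ of them. In the increments $A,B,W$ of $x,y,w$, the tangent cone is the smooth conic $W^2+xyA^2+x^2AB+yB^2$.

In both cases $Y$ is a K3 surface with nodes, and no node lies on the ample curve $\Gamma=\{w=0\}$. We have $\Gamma^2=2d$. Only even powers of $w$ occur in the equation. Hence $\Gamma$ is smooth, and $\delta=w\partial_w$ is a vector field on $Y$ with $\delta^2=\delta$ and divisor $\Gamma$.

Let $Y'\to Y$ be the blow up of the nodes, with exceptional curves $F_i$. At a node, $\delta$ lowers multiplicities by at most one, and $\delta(W/T)=w/T$ (for $d=2$, $\delta(W/A)=w/A$). So on $Y'$ we have $\dv(\delta)=\Gamma-\sum F_i$. By Lemma~\ref{parity} there is a divisor $N$ with $2N\sim\Gamma+\sum F_i$. Let $\sigma$ be a section of $2N$ with this divisor, and let $\pi'\colon X'\to Y'$ be the double cover $u^2=\sigma$.

We claim that $X'$ is smooth, that is, that $d\sigma$ vanishes nowhere. This is clear along the smooth curve $\Gamma+\sum F_i$. The local expressions for $\sigma$ differ by squares, so $\delta(\sigma)/\sigma$ is a well defined rational function. It is regular on $Y$ away from the nodes, hence constant, and it equals $1$ on $\Gamma$. So $\delta(\sigma)=\sigma$, and $d\sigma\neq0$ wherever $\sigma\neq0$. This proves the claim.

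Write $\pi'^*F_i=2E_i$ and $\pi'^*\Gamma=2\Delta$. The $E_i$ are disjoint $(-1)$-curves, and $K_{X'}\sim\pi'^*N\sim\Delta+\sum E_i$. Contracting the $E_i$ gives a smooth surface $X$ with a finite map $\pi\colon X\to Y$ of degree $2$ such that $2K_X\sim\pi^*\Gamma$. Thus $K_X$ is ample and $K_X^2=\Gamma^2/2=d$. The vector field $u\partial_u$ descends to a nonzero global vector field $D$ on $X$ with $D^2=D$ and $X/D=Y$. Proposition~\ref{notquot} now gives Theorem~\ref{counter}.
\end{example}

\begin{thebibliography}{BM77}

\bibitem[Ba01]{Ba01} L. B\u{a}descu, \emph{Algebraic surfaces}, Universitext, Springer, 2001.

\bibitem[BM77]{BM77} E. Bombieri and D. Mumford, \emph{Enriques' classification of surfaces in char.~$p$, II}, in: Complex analysis and algebraic geometry, Iwanami Shoten, 1977, 23--42.

\bibitem[Ca21]{Ca21} F. Catanese, \emph{Singularities of normal quartic surfaces I (char=2)}, arXiv:2106.09988.

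\bibitem[CE96]{CE96} G. Casnati and T. Ekedahl, \emph{Covers of algebraic varieties I}, J. Algebraic Geom. 5 (1996), 439--460.

\bibitem[DI87]{DI87} P. Deligne and L. Illusie, \emph{Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham}, Invent. Math. 89 (1987), 247--270.

\bibitem[Ek88]{Ek88} T. Ekedahl, \emph{Canonical models of surfaces of general type in positive characteristic}, Publ. Math. IH\'ES 67 (1988), 97--144.

\bibitem[Fu93]{Fu93} W. Fulton, \emph{Introduction to toric varieties}, Princeton University Press, 1993.

\bibitem[Ho76]{Ho76} E. Horikawa, \emph{Algebraic surfaces of general type with small $c_1^2$, II}, Invent. Math. 37 (1976), 121--155.

\bibitem[Hu16]{Hu16} D. Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Li08]{Li08} C. Liedtke, \emph{Algebraic surfaces of general type with small $c_1^2$ in positive characteristic}, Nagoya Math. J. 191 (2008), 111--134.

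\bibitem[Li09]{Li09} C. Liedtke, \emph{Non-classical Godeaux surfaces}, Math. Ann. 343 (2009), 623--637.

\bibitem[Li13]{Li13} C. Liedtke, \emph{The canonical map and Horikawa surfaces in positive characteristic}, Int. Math. Res. Not. (2013); arXiv:1004.1684.

\bibitem[Mi85]{Mi85} R. Miranda, \emph{Triple covers in algebraic geometry}, Amer. J. Math. 107 (1985), 1123--1158.

\bibitem[RS76]{RS76} A. N. Rudakov and I. R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Izv. Akad. Nauk SSSR Ser. Mat. 40 (1976), 1269--1307.

\bibitem[SB96]{SB96} N. I. Shepherd-Barron, \emph{Some foliations on surfaces in characteristic 2}, J. Algebraic Geom. 5 (1996), 521--535.

\bibitem[Ta74]{Ta74} F. Takens, \emph{Singularities of vector fields}, Publ. Math. IH\'ES 43 (1974), 47--100.

\bibitem[Tz17]{Tz17} N. Tziolas, \emph{Automorphisms of smooth canonically polarized surfaces in positive characteristic}, Adv. Math. 310 (2017), 235--289; arXiv:1506.08843.

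\bibitem[Tz20]{Tz20} N. Tziolas, \emph{Vector fields on canonically polarized surfaces}, arXiv:2004.03248.

\end{thebibliography}

\end{document}
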